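# Non-rigid associative submanifolds and generic metrics with holonomy G₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact manifold with holonomy $G_2$ whose associative submanifolds do not become rigid under any small deformation of the torsion-free $G_2$-structure. For all structures in suitable open sets of the moduli space, an arbitrarily large fraction of the volume is fibred by associative tori. We also obtain one-parameter families of associative rational homology spheres, and families of arbitrarily large dimension, which survive all small deformations.

## §0. Introduction

Associative submanifolds are the three-dimensional calibrated submanifolds of $G_2$-manifolds [11]. McLean [15] showed that their deformations are governed by a self-adjoint Dirac operator. Its index is zero, so compact associatives are expected to be isolated, and the proposals to count them [4], [10], [13] start from this expectation. Gayet [6] and Joyce [13] obtain rigidity by a generic perturbation of the $G_2$-structure, but such perturbations introduce torsion. The torsion-free structures form only a finite-dimensional moduli space. This leaves a question, which to our knowledge has been open:

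*Are compact associative submanifolds isolated for a generic metric with holonomy $G_2$?*

A second question pulls in the opposite direction. Duality arguments suggest that some $G_2$-manifolds are fibred by calibrated tori [1], [9], and the associative case requires a four-dimensional family of solutions to a problem of index zero:

*Can an open subset of a compact manifold with holonomy $G_2$ be fibred by associative tori?*

In this paper we answer the first question negatively and the second positively. For a compact 7-manifold $M$, let $\mathfrak M(M)$ be the space of torsion-free $G_2$-structures modulo diffeomorphisms isotopic to the identity. It is a manifold of dimension $b^3(M)$ [12]. All associative submanifolds below are compact, connected and embedded.

**Theorem.** *There is a compact 7-manifold $M$, with $\pi_1(M)\cong\mathbb Z_2^2$, $b^2(M)=4$ and $b^3(M)=15$, which has the following property. For every $\varepsilon>0$ and every integer $n\ge2$ there is a non-empty open set $\mathcal U\subset\mathfrak M(M)$ such that each structure in $\mathcal U$ has holonomy $G_2$ and satisfies:*

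1. *An open subset of $M$ of volume greater than $(1-\varepsilon)\operatorname{Vol}(M)$ is a smooth fibre bundle whose fibres are associative 3-tori.*
2. *There is an associative rational homology sphere near which the associative submanifolds form a manifold of dimension $1$.*
3. *For each $2\le d\le n$ there is an associative submanifold near which the associative submanifolds form a manifold of dimension $2d$.*

Such families are easy to find on a flat orbifold. The difficulty is that their obstruction spaces are non-zero, so a perturbation of the metric should destroy them. We use an involution $\sigma$ with $\sigma^*\varphi=-\varphi$. McLean's operator exchanges the $\sigma$-even and the $\sigma$-odd normal fields, and if its kernel is even then the obstruction vanishes identically. If moreover $\sigma$ acts as $-1$ on all of $H^3(M,\mathbb R)$, the local Torelli theorem shows that no torsion-free deformation can break the symmetry. This gives a general result on pairs.

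**Theorem.** *Let $\varphi$ be a torsion-free $G_2$-structure on a compact manifold $M$. Let $\sigma$ be an involution with $\sigma^*\varphi=-\varphi$ which acts as $-1$ on $H^3(M,\mathbb R)$. Let $A$ be a $\sigma$-invariant associative submanifold whose space of infinitesimal deformations has dimension $k$ and is fixed pointwise by $\sigma$. Then the deformations of the pair $(\varphi,A)$ form a smooth manifold of dimension $b^3(M)+k$, which submerses onto an open set of $\mathfrak M(M)$.*

The closest earlier constructions are the following. Joyce obtains associatives as fixed loci of involutions of his Kummer manifolds, and uses involutions with $\sigma^*\varphi=-\varphi$ to obtain coassociatives [12, §12.6]. Corti, Haskins, Nordström and Pacini construct rigid associatives in twisted connected sums [3]. Dwivedi, Platt and Walpuski perturb members of Morse–Bott families in Kummer manifolds, in part with the help of symmetry [5]. Non-zero indices occur in the work of Gayet and Witt on associatives with boundary [7].

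Statement (1) is an associative analogue of the weak form of the SYZ conjecture [14]. We do not extend the fibration over the rest of $M$, and our set $\mathcal U$ depends on $\varepsilon$ and $n$.

In section 1 we state the general theorems on involutions, and in section 2 we prove them. In section 3-1 we choose a flat orbifold for which the condition on $H^3$ can be met. In section 3-2 we resolve it equivariantly. In section 4-1 we compute the infinitesimal deformations of three kinds of associatives, and in section 4-2 we prove the main theorem.

## §1. Moduli spaces of pairs with an involution

A positive 3-form $\varphi$ on a 7-manifold $N$ determines a metric, an orientation and a 4-form $\Theta(\varphi)=*\varphi$. The form $-\varphi$ determines the same metric, the same 4-form and the opposite orientation. We call $\varphi$ torsion-free if $d\varphi=0$ and $d\Theta(\varphi)=0$.

A three-dimensional submanifold $A$ is associative if $\varphi|_A$ is the volume form for one of its orientations. By [11] this is equivalent to

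$$\Theta(\varphi)(u_1,u_2,u_3,w)=0\qquad\text{for all }p\in A,\ u_i\in T_pA,\ w\in T_pN. \tag{1-1}$$

Let $\nu$ be the normal bundle of $A$. If $\varphi$ is torsion-free, the linearization of (1-1) is, up to sign, the self-adjoint elliptic operator

$$D_Av=\sum_{i=1}^3e_i\times\nabla^\perp_{e_i}v,\qquad v\in\Gamma(\nu),$$

where $(e_i)$ is an orthonormal frame of $A$ [15].

**Definition 1-1 (reversing involutions).** An involution $\sigma$ of $N$ *reverses* $\varphi$ if $\sigma^*\varphi=-\varphi$.

Such an involution is an isometry and preserves $\Theta(\varphi)$. If it maps an associative $A$ to itself, then it reverses the orientation of $A$. It acts on normal fields by $(\sigma v)(p)=d\sigma(v(\sigma p))$.

**Definition 1-2 (persistent involutions).** An involution of a compact 7-manifold $M$ is *persistent* if it acts as $-1$ on $H^3(M,\mathbb R)$.

**Definition 1-3 (even associatives).** Let $\sigma$ reverse a torsion-free $\varphi$. An associative $A$ is *even* if $\sigma(A)=A$ and $\sigma v=v$ for all $v\in\ker D_A$.

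The following theorems are proved in section 2.

**Theorem 1-4.** *Let $\sigma$ be a persistent involution of a compact manifold $M$ which reverses a torsion-free $\varphi$. Then there are a neighbourhood $U$ of $[\varphi]$ in $H^3(M,\mathbb R)$ and a smooth family $(\varphi_a)_{a\in U}$ of torsion-free structures through $\varphi$ with*

$$[\varphi_a]=a,\qquad \sigma^*\varphi_a=-\varphi_a,$$

*which is a chart of $\mathfrak M(M)$.*

For the next statement $N$ need not be compact. Let $\sigma$ reverse a torsion-free $\varphi_0$ on $N$, and let $A$ be an even associative. Fix $0<\mu<1$ and a compact $\sigma$-invariant tubular neighbourhood $T$ of $A$. The *graph* of a normal field $v$ is the image of $e_v(p)=\exp_pv(p)$, for the metric of $\varphi_0$. Put $K=\ker D_A$, and let $K^\perp$ be its $L^2$-orthogonal complement.

**Theorem 1-5.** *There are a $C^3(T)$-neighbourhood $\mathcal V$ of $\varphi_0$ among the positive forms reversed by $\sigma$, a ball $B\subset K$, a ball $B'\subset K^\perp\cap C^{1,\mu}(\nu)$, and a $C^1$ map $v:\mathcal V\times B\to B'$ with $v(\varphi_0,0)=0$, such that for $(\varphi,b,v')\in\mathcal V\times B\times B'$*

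$$\text{the graph of }b+v'\text{ is associative for }\varphi\iff v'=v(\varphi,b).$$

*For a smooth finite-dimensional family of smooth forms $\varphi$, these graphs are smooth and depend smoothly on all parameters.*

Thus for each smooth $\varphi\in\mathcal V$ the associatives near $A$ form a manifold of dimension $\dim K$.

**Theorem 1-6.** *In the situation of theorem 1-4, let $A$ be an even associative for $\varphi$. Then the set*

$$\{(a,A')\mid a\in U,\ A'\text{ is associative for }\varphi_a\}$$

*is, near $([\varphi],A)$, a smooth manifold of dimension $b^3(M)+\dim\ker D_A$, and its projection to $U$ is a submersion.*

## §2. Proof of theorems

We use Joyce's local Torelli theorem in the following form [12, §10.4]. Let $\varphi$ be torsion-free on a compact manifold $M$. Let $\pi_7$ be the orthogonal projection of 2-forms onto the subbundle $\{i_w\varphi\}$. Let $S_\varphi$ be the set of torsion-free $\varphi'$ in a sufficiently small Hölder ball about $\varphi$ which satisfy $\pi_7(d^*\varphi')=0$. Then $\varphi'\mapsto[\varphi']$ is a diffeomorphism from $S_\varphi$ onto an open set of $H^3(M,\mathbb R)$, and $S_\varphi$ is a chart of $\mathfrak M(M)$.

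*Proof of theorem 1-4.* The isometry $\sigma$ commutes with $d^*$. It also commutes with $\pi_7$, since $\varphi$ and $-\varphi$ define the same subbundle. The map $\varphi'\mapsto-\sigma^*\varphi'$ fixes $\varphi$ and preserves Hölder distances and torsion-free structures. Hence it maps $S_\varphi$ to itself.

Since $\sigma$ is persistent, $-\sigma^*\varphi'$ and $\varphi'$ have the same cohomology class. The class map is injective on $S_\varphi$, so they are equal. We take for $a\mapsto\varphi_a$ the inverse of the class map. ∎

The same use of injectivity on a slice appears in [8, Theorem 1-8], for isotropy groups of closed forms.

Now let $\varphi_0$, $\sigma$ and $A$ be as in theorem 1-5. For a positive form $\varphi$ on $T$ and a small normal field $v$, define a normal field $F(\varphi,v)$ by

$$\langle F(\varphi,v),w\rangle\operatorname{vol}_A=e_v^*\big(i_W\Theta(\varphi)\big),\qquad W=\frac{d}{ds}\Big|_{s=0}e_{v+sw},$$

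for all $w\in\Gamma(\nu)$. The inner product and $\operatorname{vol}_A$ are those of $\varphi_0$.

**Lemma 2-1.** *Near $(\varphi_0,0)$, the map $F:C^3\times C^{1,\mu}\to C^{0,\mu}$ is of class $C^1$, and its derivative in $v$ at $(\varphi_0,0)$ is $\pm D_A$. The graph of $v$ is associative for $\varphi$ if and only if $F(\varphi,v)=0$.*

*Proof.* The value $F(\varphi,v)(p)$ is a smooth function of the 1-jet of $v$ at $p$ and of $\varphi(e_v(p))$. This gives the differentiability, and the derivative is McLean's linearization of (1-1).

For small $v$ the vectors $W$ span a complement to the tangent space of the graph. Equation (1-1) is automatic when $w$ is tangent to the graph. Hence (1-1) is equivalent to $F(\varphi,v)=0$. ∎

**Lemma 2-2.** *If $\sigma$ reverses $\varphi$, then $F(\varphi,\sigma v)=-\sigma F(\varphi,v)$.*

*Proof.* We have $e_{\sigma v}=\sigma\circ e_v\circ\sigma$ and $\sigma^*\Theta(\varphi)=\Theta(\varphi)$. Therefore

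$$\langle F(\varphi,\sigma v),\sigma w\rangle\operatorname{vol}_A=\sigma^*\big(\langle F(\varphi,v),w\rangle\operatorname{vol}_A\big).$$

Since $\operatorname{vol}_A=\varphi_0|_A$ changes sign under $\sigma$, the right side equals $-\langle\sigma F(\varphi,v),\sigma w\rangle\operatorname{vol}_A$. ∎

*Proof of theorem 1-5.* Let $\Pi$ be the $L^2$-projection onto $K$. It commutes with $\sigma$. As $D_A$ is self-adjoint and elliptic, it is an isomorphism from $K^\perp\cap C^{1,\mu}$ to $K^\perp\cap C^{0,\mu}$. By the implicit function theorem we can choose $\mathcal V$, $B$ and $B'$ so that for $(\varphi,b)\in\mathcal V\times B$ the equation

$$(1-\Pi)F(\varphi,b+v')=0 \tag{2-1}$$

has exactly one solution $v'=v(\varphi,b)$ in $B'$, and $v$ is of class $C^1$. The ball $B'$ is $\sigma$-invariant because $\sigma$ is an isometry. By lemma 2-1 every associative graph satisfies (2-1).

Conversely, write $v=v(\varphi,b)$ and $f=F(\varphi,b+v)$. Since $A$ is even, $\sigma b=b$. By lemma 2-2, $\sigma v$ is then another solution of (2-1), so $\sigma v=v$. Applying lemma 2-2 again gives $\sigma f=-f$. On the other hand, (2-1) says that $f\in K$, so $\sigma f=f$. Hence $f=0$ and the graph of $b+v$ is associative.

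For a smooth family of smooth forms the map $F$ is smooth. The last assertion follows from the implicit function theorem and elliptic regularity. ∎

*Proof of theorem 1-6.* After shrinking $U$, all the $\varphi_a$ lie in the set $\mathcal V$ of theorem 1-5. The set in question is then parametrized by $U\times B$. ∎

## §3-1. A flat orbifold

Let $T^7=\mathbb R^7/\mathbb Z^7$, with

$$\varphi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.$$

Define five involutions preserving $\varphi_0$:

$$
\begin{aligned}
\alpha(x)&=(x_1,\ x_2,\ x_3,\ -x_4,\ -x_5,\ -x_6,\ -x_7),\\
\beta(x)&=(x_1,\ -x_2,\ -x_3,\ x_4,\ x_5,\ \tfrac12-x_6,\ -x_7),\\
\gamma(x)&=(-x_1,\ x_2,\ \tfrac12-x_3,\ x_4,\ \tfrac12-x_5,\ x_6,\ \tfrac12-x_7),\\
\tau_1(x)&=x+\tfrac12(1,0,0,0,1,1,0),\\
\tau_2(x)&=x+\tfrac12(0,1,1,1,1,0,1).
\end{aligned}
$$

They commute and generate a group $G\cong\mathbb Z_2^5$. Each element changes the signs of some coordinates and adds $\frac12$ to the coordinates in some set, which we call its translation set. The table lists all 32 elements. In each row the four translation sets belong to the products with $1,\tau_1,\tau_2,\tau_1\tau_2$, in this order.

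| element | coordinates with sign $+$ | translation sets |
|---|---|---|
| $1$ | all | ∅, 156, 23457, 123467 |
| $\alpha$ | 123 | ∅, 156, 23457, 123467 |
| $\beta$ | 145 | 6, 15, 234567, 12347 |
| $\alpha\beta$ | 167 | 6, 15, 234567, 12347 |
| $\gamma$ | 246 | 357, 1367, 24, 12456 |
| $\alpha\gamma$ | 257 | 357, 1367, 24, 12456 |
| $\beta\gamma$ | 347 | 3567, 137, 246, 1245 |
| $\alpha\beta\gamma$ | 356 | 3567, 137, 246, 1245 |

**Lemma 3-1-1.** *The only non-trivial elements of $G$ with fixed points are $\alpha$, $\beta$ and $\gamma$. Each fixes sixteen 3-tori, and these 48 tori are disjoint. The tori of $\alpha$ form one orbit with stabilizer $\langle\alpha\rangle$. Those of $\gamma$ form one orbit with stabilizer $\langle\gamma\rangle$. Those of $\beta$ form two orbits with stabilizer $\langle\beta,\alpha\tau_1\rangle$.*

*Proof.* An element has a fixed point exactly when its translation set contains no coordinate with sign $+$. So the first claim can be read from the table. The tori are disjoint because $\alpha\beta$, $\alpha\gamma$ and $\beta\gamma$ have no fixed points.

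The sixteen tori of one involution form an affine space over $\mathbb F_2$, with one coordinate for each normal direction. The group $G$ acts on this space by translations, as follows:

$$
\begin{aligned}
\operatorname{Fix}\alpha:&\quad \beta,\gamma,\tau_1,\tau_2\ \mapsto\ 6,\ 57,\ 56,\ 457,\\
\operatorname{Fix}\beta:&\quad \alpha,\gamma,\tau_1,\tau_2\ \mapsto\ 6,\ 37,\ 6,\ 237,\\
\operatorname{Fix}\gamma:&\quad \alpha,\beta,\tau_1,\tau_2\ \mapsto\ 57,\ 37,\ 15,\ 357.
\end{aligned}
$$

The first and third lists are bases of $\mathbb F_2^4$. The only relation in the second list is the one given by $\alpha\tau_1$. ∎

Let $M_0$ be the smooth part of $T^7/G$. The map $x\mapsto-x$ commutes with $G$ and reverses $\varphi_0$. We denote by $\sigma$ the induced involution of $T^7/G$. The translations $\tau_1$ and $\tau_2$ were chosen for the following property.

**Lemma 3-1-2.** *For each $g\in\{\alpha,\beta,\gamma\}$, the involution $\sigma$ has a lift of the form $\rho_g(y,x)=(c-y,x)$. Here $y$ denotes the three coordinates along $\operatorname{Fix}g$, and $x$ denotes the four normal coordinates.*

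*Proof.* Take $\rho_\alpha=-\alpha$, $\rho_\beta=-\beta\tau_1$ and $\rho_\gamma=-\gamma\tau_2$. These are

$$
\begin{aligned}
\rho_\alpha(x)&=(-x_1,\ -x_2,\ -x_3,\ x_4,\ x_5,\ x_6,\ x_7),\\
\rho_\beta(x)&=(\tfrac12-x_1,\ x_2,\ x_3,\ -x_4,\ \tfrac12-x_5,\ x_6,\ x_7),\\
\rho_\gamma(x)&=(x_1,\ \tfrac12-x_2,\ x_3,\ \tfrac12-x_4,\ x_5,\ -x_6,\ x_7).\qquad ∎
\end{aligned}
$$

We resolve the orbifold as in [12, §§12.2–12.3]. Choose one torus from each of the four orbits. Let $y_1,y_2,y_3$ be the coordinates along it, in increasing order. Then

$$\varphi_0=dy_{123}+\sum_i dy_i\wedge\omega_i,$$

where $(\omega_i)$ is a flat hyperkähler triple on the normal space. Identify the normal space with $\mathbb C^2$ so that $\omega_1$ is the Kähler form, and replace $\mathbb C^2/\{\pm1\}$ by its blow-up $X=T^*\mathbb{CP}^1$.

On a torus of $\beta$, the element $\alpha\tau_1$ acts freely by

$$y\mapsto(y_1+\tfrac12,\,-y_2,\,\tfrac12-y_3),$$

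and it acts on $\mathbb C^2$ by $\operatorname{diag}(1,-1)$. It therefore lifts to a free involution of $T^3\times X$, by which we divide. We obtain a compact manifold $M\supset M_0$ and a map $\pi:M\to T^7/G$. By lemma 3-1-2, $\sigma$ extends to $M$, acting on each $T^3\times X$ by $(y,q)\mapsto(c-y,q)$.

**Proposition 3-1-3.** *We have $\pi_1(M)\cong\mathbb Z_2^2$, $b^2(M)=4$ and $b^3(M)=15$. The involution $\sigma$ is persistent.*

*Proof.* The fibres of $\pi$ are points and 2-spheres, so $\pi_1(M)\cong\pi_1(T^7/G)$. Let $\widetilde G$ be the group of all lifts of elements of $G$ to $\mathbb R^7$. By [2], $\pi_1(T^7/G)$ is the quotient of $\widetilde G$ by the subgroup generated by the elements with fixed points. This subgroup contains lifts of $\alpha,\beta,\gamma$. It also contains $\mathbb Z^7$, because every coordinate has its sign changed by one of these three. Hence

$$\pi_1(M)\cong G/\langle\alpha,\beta,\gamma\rangle\cong\mathbb Z_2^2.$$

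Let $L$ be the singular set of $T^7/G$. It consists of two 3-tori and two flat manifolds with $b^1=1$. The stabilizers act holomorphically on $X$, so $R^2\pi_*\mathbb R$ is the constant sheaf on $L$. The map $\pi^*$ is injective in real cohomology, since $\pi$ has degree one and $T^7/G$ satisfies Poincaré duality. The Leray spectral sequence therefore gives $\sigma$-equivariant exact sequences

$$0\to H^k(T^7,\mathbb R)^G\to H^k(M,\mathbb R)\to H^{k-2}(L,\mathbb R)\to0 .$$

For the equivariance we use that $\sigma$ acts as the identity on the factors $X$.

The first term is zero for $k=2$. For $k=3$ it is spanned by the seven monomials of $\varphi_0$. Thus $b^2=4$ and $b^3=7+3+3+1+1=15$.

The map $x\mapsto-x$ acts as $-1$ on $H^3(T^7,\mathbb R)$. By lemma 3-1-2, $\sigma$ preserves each component of $L$ and acts as $-1$ on its first cohomology. Since $\sigma^*$ is an involution, it acts as $-1$ on $H^3(M,\mathbb R)$. ∎

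## §3-2. Torsion-free G₂-structures

We use the following existence theorem.

**Theorem 3-2-1 (Joyce [12, Theorem 11.6.1]).** *Given $\lambda_1,\lambda_2,\lambda_3>0$, there are $t_0,C>0$ such that the following holds for $0<t\le t_0$. Let $\varphi$ be a closed positive 3-form on a compact 7-manifold, with injectivity radius at least $\lambda_2t$ and curvature bounded by $\lambda_3t^{-2}$. Let $\xi$ be a 3-form with $d^*\xi=d^*\varphi$ and*

$$\|\xi\|_{L^2}\le\lambda_1t^4,\qquad\|\xi\|_{C^0}\le\lambda_1t^{1/2},\qquad\|d^*\xi\|_{L^{14}}\le\lambda_1 .$$

*Then there is a smooth 2-form $\eta$ such that $\varphi+d\eta$ is torsion-free and $\|d\eta\|_{C^0}\le Ct^{1/2}$.*

We also need the way $\eta$ is obtained in [12, §§11.6–11.8]. Write

$$\Theta(\varphi+\chi)=\Theta(\varphi)+D\Theta_\varphi(\chi)-R(\chi),$$

so that $R$ is a smooth fibrewise map vanishing to second order at $\chi=0$. Put $\eta_0=0$, and let $\eta_{j+1}$ be the solution, orthogonal to the harmonic forms, of

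$$\Delta\eta_{j+1}=d^*\xi+d^*(f_j\xi)+*dR(d\eta_j),\qquad f_j\varphi=\tfrac73\pi_1(d\eta_j). \tag{3-1}$$

Here $\pi_1$ is the projection onto the multiples of $\varphi$. Then $\eta$ is the limit of the $\eta_j$.

**Theorem 3-2-2.** *Let $Z\subset M_0$ be compact. For small $t>0$ there are torsion-free structures $\tilde\varphi_t$ on $M$ which are reversed by $\sigma$ and satisfy*

$$\tilde\varphi_t\to\varphi_0\ \text{ in }C^\infty(Z),\qquad\operatorname{Vol}(M,\tilde\varphi_t)\to\tfrac1{32}\qquad(t\to0).$$

*Proof.* Choose $r_0>0$ so that the $2r_0$-neighbourhoods of the 48 tori are disjoint and miss the preimage of $Z$. Let $r$ be the radius on $\mathbb C^2$, and let

$$p_t=\sqrt{r^4+t^4}+t^2\log\frac{r^2}{\sqrt{r^4+t^4}+t^2}$$

be the Eguchi–Hanson potential. Take a cut-off function $\kappa(r)$ equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. On $X$ put

$$\omega_{1,t}=\tfrac i2\partial\bar\partial\big(r^2+\kappa\,(p_t-r^2)\big),\qquad\omega_{2,t}=\omega_2,\qquad\omega_{3,t}=\omega_3 .$$

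On $T^3\times X$ define the closed forms

$$
\varphi_t=dy_{123}+\sum_i dy_i\wedge\omega_{i,t},\qquad
\upsilon_t=\tfrac12\omega_{1,t}^2+\sum_{(ijk)\ \mathrm{cyclic}}dy_{jk}\wedge\omega_{i,t}.
$$

They are invariant under the stabilizers, and they extend to $M$ by $\varphi_0$ and $\Theta(\varphi_0)$. Define $\xi_t$ by $*\xi_t=\Theta(\varphi_t)-\upsilon_t$. Then $d^*\xi_t=d^*\varphi_t$.

The form $\xi_t$ is supported in $r_0/2\le r\le r_0$, where it is $O(t^4)$ with all derivatives. The injectivity radius is bounded below by a multiple of $t$, and the curvature is $O(t^{-2})$. So theorem 3-2-1 gives torsion-free forms $\tilde\varphi_t=\varphi_t+d\eta$. The volume of $\varphi_t$ tends to $\operatorname{Vol}(T^7/G)=\frac1{32}$, and by the $C^0$ estimate so does that of $\tilde\varphi_t$.

Since $\sigma$ acts by $(y,q)\mapsto(c-y,q)$, we have

$$\sigma^*\varphi_t=-\varphi_t,\qquad\sigma^*\upsilon_t=\upsilon_t,\qquad\sigma^*\xi_t=-\xi_t .$$

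Suppose that $\sigma^*\eta_j=-\eta_j$. Then $f_j$ is $\sigma$-invariant. So is $R(d\eta_j)$, because $\Theta(-\varphi)=\Theta(\varphi)$. The orientation-reversing isometry $\sigma$ commutes with $d^*$ and anticommutes with $*$. Hence the right side of (3-1) changes sign under $\sigma^*$, and $\sigma^*\eta_{j+1}=-\eta_{j+1}$. In the limit we get $\sigma^*\tilde\varphi_t=-\tilde\varphi_t$.

On a fixed neighbourhood of $Z$ we have $\varphi_t=\varphi_0$ and $\xi_t=0$. There the smooth form $\chi=d\eta$ satisfies

$$\Delta\chi=d*dR(\chi)$$

for the flat metric. This is a system in divergence form whose coefficients differ from those of $\Delta$ by $O(|\chi|)$, and $\|\chi\|_{C^0}\to0$. The interior $L^p$ estimates give $\chi\to0$ in $W^{1,p}_{\mathrm{loc}}$ for a fixed $p>7$, and hence in a Hölder norm. The interior Schauder estimates then give $\chi\to0$ in $C^\infty(Z)$. ∎

## §4. Associative submanifolds and torsion-free G₂-structures

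### §4-1

In this subsection we work on $(M_0,\varphi_0)$. Let $\tilde A\subset T^7$ be an associative submanifold with stabilizer $H\subset G$. Suppose that $H$ acts freely on $\tilde A$ and that $g\tilde A\cap\tilde A=\emptyset$ for $g\notin H$. Then $A=\tilde A/H$ is embedded in $M_0$, and

$$\ker D_A=(\ker D_{\tilde A})^H .$$

To show that $A$ is even, it suffices to find a lift $\rho_g$ which preserves $\tilde A$ and fixes this space pointwise.

If $\tilde A$ is a flat torus, then $D_{\tilde A}^2$ is the Laplacian on a trivial bundle. So $\ker D_{\tilde A}$ consists of the constant normal fields.

Write $T^7=T^3\times T^4$, with $y=(x_1,x_2,x_3)$ and $x=(x_4,\dots,x_7)$. The table shows that the induced action of $G$ on $T^4$ is effective. Let $T^4_0\subset T^4$ be the open set of full measure on which it is free.

**Lemma 4-1-1.** *For $x\in T^4_0$, the torus $T^3\times\{x\}$ embeds in $M_0$ as an even associative with $\dim\ker D=4$.*

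*Proof.* Every non-trivial element of $G$ moves this torus off itself. The map $\rho_\alpha(y,x)=(-y,x)$ preserves it and fixes all constant normal fields. ∎

**Lemma 4-1-2.** *There is an even associative rational homology sphere $A_0\subset M_0$ with $\dim\ker D_{A_0}=1$.*

*Proof.* Let $\tilde A$ be the torus $x_1=x_3=x_5=0$, $x_7=\frac18$. It is calibrated by $\varphi_0$. If $g\tilde A$ meets $\tilde A$, then $g$ has sign $+$ on $x_7$ and its translation set is contained in $246$. By the table these elements form the group

$$H=\{1,\ \alpha\beta,\ \alpha\gamma\tau_2,\ \beta\gamma\tau_2\}.$$

It preserves $\tilde A$ and acts freely by lemma 3-1-1. Put $A_0=\tilde A/H$.

On $(x_2,x_4,x_6)$, the elements $\alpha\beta$ and $\alpha\gamma\tau_2$ have signs $(-,-,+)$ and $(+,-,-)$. So $b^1(A_0)=0$; indeed $A_0$ is the Hantzsche–Wendt manifold. On $(x_1,x_3,x_5,x_7)$ their signs are $(+,-,-,+)$ and $(-,-,+,+)$. So $\ker D_{A_0}$ is spanned by $\partial/\partial x_7$. The map $\rho_\gamma$ preserves $\tilde A$ and fixes this field. ∎

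For families of larger dimension we use complex curves. Put

$$\theta=x_6,\qquad z=x_2+ix_4,\qquad w=x_5+ix_3,\qquad u=x_7+ix_1 .$$

Then $T^7=S^1\times E^3$, where $E=\mathbb C/\mathbb Z[i]$, and $i_{\partial/\partial\theta}\varphi_0$ is the standard Kähler form of $E^3$. Thus $S^1\times\Sigma$ is associative for every smooth complex curve $\Sigma\subset E^3$. With $h=\alpha\beta$ and $c=(1+i)/2$ we have

$$h(\theta,z,w,u)=(\theta+\tfrac12,-z,-w,u),\qquad\rho_\gamma(\theta,z,w,u)=(-\theta,c-z,w,u).$$

**Lemma 4-1-3 ([3, §5]).** *The kernel of $D_{S^1\times\Sigma}$ consists of the holomorphic sections of the normal bundle of $\Sigma$, regarded as fields independent of $\theta$.*

*Proof.* We have $D=J\partial_\theta+D_\Sigma$, where $D_\Sigma$ is the $\bar\partial$-operator of the normal bundle followed by an antilinear bundle isomorphism. The two terms are symmetric and anticommute. Hence

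$$\|Dv\|^2=\|\partial_\theta v\|^2+\|D_\Sigma v\|^2 .\qquad ∎$$

**Proposition 4-1-4.** *For every $d\ge2$ there is an even associative $A_d\subset M_0$ with $\dim\ker D_{A_d}=2d$.*

*Proof.* Let $s:E\to\mathbb{CP}^1$ be the quotient by $z\mapsto c-z$. The map $z\mapsto-z$ induces a non-trivial involution of $\mathbb{CP}^1$, so we may choose the coordinate with $s(-z)=-s(z)$. Since $c\ne0$ in $E$, the set $s^{-1}\{0,\infty\}$ consists of the four 2-torsion points. In particular the four branch values of $s$ lie in $\mathbb C^*$.

Let $f$ be an odd elliptic function of degree $d$. For a general constant $a$, the functions

$$\wp'\,(\wp-a)^j\qquad\text{and}\qquad\frac{\wp'\,(\wp-a)^j}{\wp-\wp(1/2)}$$

have degrees $2j+3$ and $2j+2$, so such an $f$ exists. After multiplying $f$ by a general constant, no branch value of $s$ is a critical value of $f$. Then

$$\Sigma=\{(z,w)\in E^2\mid s(z)=f(w)\}$$

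is a smooth curve. It is a double cover of the $w$-torus with $4d$ branch points, so it is connected and has genus $2d+1$. It is invariant under the maps of $E^2$ induced by $h$ and $\rho_\gamma$, and the latter is the covering involution.

By the table, the elements of $G$ which act trivially on $(x_1,x_7)$ are $1$ and $h$. Choose $u_0\in E$ fixed by no other element. Then

$$A_d=(S^1\times\Sigma\times\{u_0\})/\langle h\rangle$$

is embedded in $M_0$ and is $\sigma$-invariant. Let $N_\Sigma$ be the normal bundle of $\Sigma$ in $E^2$. By lemma 4-1-3,

$$\ker D_{A_d}=H^0(\Sigma,N_\Sigma)^h\oplus\mathbb C\,\frac{\partial}{\partial u}.$$

The second summand is fixed by $\rho_\gamma$.

Contraction with $dz\wedge dw$ identifies $H^0(N_\Sigma)$ with $H^0(K_\Sigma)$. This 2-form is preserved by $h$ and changes sign under $\rho_\gamma$. Suppose that $v\in H^0(N_\Sigma)^h$ is odd under $\rho_\gamma$. The corresponding 1-form is invariant under both involutions. Being invariant under the covering involution, it is a multiple of $dw$. Since $h^*dw=-dw$, it is zero. Hence $A_d$ is even.

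It remains to compute the dimension. At each of the four 2-torsion points $w$, the odd function $f$ takes the value $0$ or $\infty$. The two points of $\Sigma$ above such a $w$ are therefore fixed by $h$, and there are no other fixed points. If $g'$ is the genus of $\Sigma/h$, the Riemann–Hurwitz formula gives

$$4d=2(2g'-2)+8 .$$

So $\dim_{\mathbb C}H^0(K_\Sigma)^h=g'=d-1$, and $\dim_{\mathbb R}\ker D_{A_d}=2(d-1)+2=2d$. ∎

### §4-2

We first show that the tori of lemma 4-1-1 deform together as a fibration. Let $B_1\Subset B_2\Subset T^4_0$ be $G$-invariant open sets, and put $Z_2=(T^3\times\overline{B_2})/G\subset M_0$.

**Proposition 4-2-1.** *Let $\varphi$ be a smooth positive form on $Z_2$ which is reversed by $\sigma$ and is sufficiently $C^4$-close to $\varphi_0$. Then there is a smooth open embedding*

$$\Phi:(T^3\times B_1)/G\longrightarrow M_0$$

*which maps each fibre of $(T^3\times B_1)/G\to B_1/G$ onto an associative torus for $\varphi$. As $\varphi\to\varphi_0$ in $C^4$, the map $\Phi$ tends to the inclusion in $C^1$.*

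*Proof.* Lift $\varphi$ to $T^3\times B_2$. The lift is $G$-invariant and is reversed by $\rho_\alpha$. For $x$ in a neighbourhood of $\overline{B_1}$, let $\varphi^x$ be its pull-back under translation by $(0,x)$. This form is defined on a fixed neighbourhood of $T^3\times\{0\}$ in $T^3\times\mathbb R^4$, and it is reversed by $(y,x')\mapsto(-y,x')$.

Apply theorem 1-5 to the even torus $T^3\times\{0\}$, and put

$$v_x=v(\varphi^x,0),\qquad\Phi(y,x)=(y,\ x+v_x(y)).$$

Thus $v_x:T^3\to\mathbb R^4$ is the unique small map of mean zero for which $\Phi(T^3\times\{x\})$ is associative. It is smooth in $(x,y)$.

As $\varphi\to\varphi_0$ in $C^4$, both $\varphi^x-\varphi_0$ and $\partial_x\varphi^x$ tend to zero in $C^3$, uniformly in $x$. Since $v$ is of class $C^1$, both $v_x$ and $\partial_xv_x$ tend to zero in $C^{1,\mu}$. Hence $\Phi$ tends to the inclusion in $C^1$ on a neighbourhood of the compact set $T^3\times\overline{B_1}$, and so it is eventually an embedding on $T^3\times B_1$.

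The group $G$ acts by affine isometries which preserve $\varphi$ and the product structure. By the uniqueness of $v_x$, the map $\Phi$ is $G$-equivariant, and it descends to the quotient. ∎

**Theorem 4-2-2.** *The manifold $M$ of section 3-1 has the properties stated in the first theorem of the introduction.*

*Proof.* The topological invariants were computed in proposition 3-1-3. Since $\pi_1(M)$ is finite, every torsion-free $G_2$-structure on $M$ has holonomy $G_2$ [12, Proposition 10.2.2].

Fix $\varepsilon$ and $n$. Choose $B_1\Subset B_2$ as above with $\operatorname{vol}(B_1)>1-\varepsilon/2$. Let $Z\subset M_0$ be a compact set containing $Z_2$ and tubular neighbourhoods of $A_0,A_2,\dots,A_n$. These associatives are even by lemma 4-1-2 and proposition 4-1-4.

By theorem 1-5 and proposition 4-2-1 there is a $\delta>0$ such that (1), (2) and (3) hold for every smooth positive form $\varphi$ on $M$ with

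$$\sigma^*\varphi=-\varphi,\qquad\|\varphi-\varphi_0\|_{C^4(Z)}<\delta,\qquad\big|\operatorname{Vol}(M,\varphi)-\tfrac1{32}\big|<\delta . \tag{4-1}$$

For (1) we use that the volume of the image of $\Phi$ tends to $\operatorname{vol}(B_1)/32$ as $\delta\to0$.

By theorem 3-2-2, some torsion-free $\tilde\varphi_t$ satisfies (4-1). The involution $\sigma$ is persistent by proposition 3-1-3. So theorem 1-4 gives a chart $(\varphi_a)_{a\in U}$ of $\mathfrak M(M)$ through $\tilde\varphi_t$, all of whose members are reversed by $\sigma$. The other two conditions in (4-1) are open. After shrinking $U$, every $\varphi_a$ therefore satisfies (4-1). We take $\mathcal U$ to be the image of $U$ in $\mathfrak M(M)$. ∎

## References

[1] B. S. Acharya, *On mirror symmetry for manifolds of exceptional holonomy*, Nuclear Phys. B **524** (1998), 269–282.

[2] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. **64** (1968), 299–301.

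[3] A. Corti, M. Haskins, J. Nordström and T. Pacini, *$G_2$-manifolds and associative submanifolds via semi-Fano 3-folds*, Duke Math. J. **164** (2015), 1971–2092.

[4] S. K. Donaldson and E. Segal, *Gauge theory in higher dimensions, II*, Surveys in Differential Geometry **16** (2011), 1–41.

[5] S. Dwivedi, D. Platt and T. Walpuski, *Associative submanifolds in Joyce's generalised Kummer constructions*, Comm. Math. Phys. **401** (2023), 2327–2353.

[6] D. Gayet, *Smooth moduli spaces of associative submanifolds*, Q. J. Math. **65** (2014), 1213–1240.

[7] D. Gayet and F. Witt, *Deformations of associative submanifolds with boundary*, Adv. Math. **226** (2011), 2351–2370.

[8] R. Goto, *Moduli spaces of special Lagrangians and Kähler-Einstein structures*, arXiv preprint (2001).

[9] S. Gukov, S.-T. Yau and E. Zaslow, *Duality and fibrations on $G_2$ manifolds*, Turkish J. Math. **27** (2003), 61–97.

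[10] J. A. Harvey and G. Moore, *Superpotentials and membrane instantons*, arXiv:hep-th/9907026 (1999).

[11] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. **148** (1982), 47–157.

[12] D. D. Joyce, *Compact manifolds with special holonomy*, Oxford University Press, 2000.

[13] D. D. Joyce, *Conjectures on counting associative 3-folds in $G_2$-manifolds*, Proc. Sympos. Pure Math. **99** (2018), 97–160.

[14] Y. Li, *Strominger–Yau–Zaslow conjecture for Calabi–Yau hypersurfaces in the Fermat family*, Acta Math. **229** (2022), 1–53.

[15] R. C. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. **6** (1998), 705–747.
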